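\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Whi}{\mathit{Whi}}
\newcommand{\Whip}{\mathit{Whi}^{\prime}}
\newcommand{\Whih}{\widehat{\mathit{Whi}}}
\newcommand{\Whiph}{\widehat{\mathit{Whi}^{\prime}}}
\newcommand{\Bor}{\mathit{Bor}_{6}}
\newcommand{\Mag}{\mathit{Mag}_{4}}
\newcommand{\Tet}{\mathit{Tet}_{8}}
\newcommand{\Pen}{\mathit{Pen}_{10}}
\newcommand{\Oct}{\mathit{Oct}_{8}}
\newcommand{\Teth}{\widehat{\mathit{Tet}}_{2}}
\newcommand{\Penh}{\widehat{\mathit{Pen}}_{4}}
\newcommand{\Octh}{\widehat{\mathit{Oct}}_{4}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{A SHORT PROOF OF THE CLASSIFICATION OF UNIONS OF 3-PUNCTURED SPHERES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
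\maketitle

\begin{abstract}
We give a short proof of Yoshida's classification of the unions of totally geodesic 3-punctured spheres in orientable hyperbolic 3-manifolds. When two such spheres share a geodesic, one identity relates their cusp translations at its two ends. This reduces the classification to one picture of a rectangular cusp, graphs with at most four vertices, and a few quadratic equations. No volume estimate, Thurston norm or census is used.
\end{abstract}

\section{Introduction}

Throughout this paper, $M=\mathbb{H}^3/\Gamma$ is a complete oriented hyperbolic 3-manifold of finite or infinite volume. We identify a cusp of $M$ with its cross-section $\mathbb{C}/\Lambda$, where $\Lambda$ is a discrete group of translations. The coordinate on each cusp may be translated, and rescaled by any non-zero complex number. In topological arguments we truncate the cusps as usual. We write \emph{pants} for an embedded totally geodesic 3-punctured sphere.

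Adams~\cite{Adams} proved that an essential 3-punctured sphere can be made totally geodesic. Agol~\cite{Agol} determined how such a sphere can intersect itself, and suggested classifying the ways in which several of them can intersect. Yoshida carried this out. The \emph{type} of a union $X$ of pants is the homeomorphism type of the pair $(N(X),X)$, where $N(X)$ is a regular neighborhood. The types and manifolds named below are recalled in Section~\ref{sec:types}.

\begin{thm}[Yoshida~\cite{Yoshida}]\label{thm:main}
Let $X$ be a connected component of the union of all pants in $M$, and assume that $X$ contains finitely many pants. Then the type of $X$ appears in the following list, where each index is the number of pants.
\begin{itemize}
\item[(1)] $A_n$ $(n\ge1)$, $B_{2n}$ $(n\ge1)$, $T_3$, $T_4$.
\item[(2)] $\Whi_{2n}$ $(n\ge2)$, $\Whip_{4n}$ $(n\ge2)$, $\Bor$, $\Mag$, $\Tet$, $\Pen$, $\Oct$.
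\item[(3)] $\Whih_n$ $(n\ge2)$, $\Whiph_{2n}$ $(n\ge1)$, $\Teth$, $\Penh$, $\Octh$.
\end{itemize}
In case (2), $M$ is respectively $\WW_n$, $\WW'_{2n}$, $\WW'_2$, $\MM_3$, $\MM_4$, $\MM_5$, $\MM_6$. In case (3), $M$ is a possibly empty Dehn filling of one cusp of $\WW_n$, $\WW'_{2n}$, $\MM_4$, $\MM_5$, $\MM_6$, respectively.
\end{thm}

The proof in \cite{Yoshida}, the only one we know of, begins by listing the possible intersections of two pants. That step uses a census of octahedral manifolds and Agol's work on two-cusped manifolds of least volume. The proof then excludes unexpected pants from several link complements and their Dehn fillings, using Miyamoto's volume bound, four Thurston norm balls and homology computations.

We replace these steps by the identity in Lemma~\ref{lem:product}. If two pants of $X$ meet in a geodesic that separates one of them, the identity fixes the shape of a cusp and leaves room for at most six boundary curves on it. Otherwise, wherever boundary curves cross on a cusp, they are the edges of a graph with at most four vertices. The length of a shortest cycle in these graphs sorts the remaining types:
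\[
\begin{array}{c|c}
\text{length}&\text{types}\\ \hline
2&\Teth,\ \Mag,\ \Tet\\
3&\Penh,\ \Pen\\
4&\Octh,\ \Oct\\
\text{no cycle}&A_n,\ T_3,\ T_4,\ \Whih_n,\ \Whiph_{2n}
\end{array}
\]
In each of the first three rows, the first type has one complex parameter. Any further pants imposes a quadratic equation on this parameter, and the parameter determines $M$.

Several ingredients come from earlier work. The constant in Lemma~\ref{lem:product} is, up to conventions, the reciprocal of the crossing label of Thistlethwaite and Tsvietkova~\cite{TT}, who evaluate it on a pants; see also \cite{NT}. The absolute value of the identity appears in \cite{Agol}. Two of its consequences, the equality of adjacent cusp moduli and the modulus $2i$, are obtained in \cite[Section 5]{Yoshida} after the classification of finite unions. Our graphs develop Yoshida's study of boundary curves in \cite[Section 3.4]{Yoshida}, and were suggested by the quotient construction of Dunfield and Thurston~\cite{DT}. Lemma~\ref{lem:straight} is Adams's theorem. The Dehn filling argument in Lemma~\ref{lem:ring} and the propagation of belts in Proposition~\ref{prop:belt} have counterparts in \cite{Yoshida}. The new point is to run the whole classification from the identity.

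From \cite{Yoshida} we use only the definitions of the types, that is, the model manifolds with their displayed pants. We do not treat the separate theorem of that paper on infinite unions.

\section{Description of the types of unions}\label{sec:types}

This section fixes terminology and recalls the types from \cite[Section 2]{Yoshida}. We do not assume that the displayed pants are the only ones in the model manifolds.

A pants has exactly six simple complete geodesics. Three of them, the \emph{seams}, join different ends. The other three are \emph{separating}, and each joins an end to itself. The separating geodesic at a given end misses the two seams at that end and crosses the other three geodesics.

Each end of a pants $P$ traces a simple closed geodesic on a cusp, called a \emph{loop}. A loop determines its pants. An orientation of $P$ assigns to each loop a primitive vector in $\Lambda$, and we use one letter for the loop and its vector. The simple geodesics of $P$ end at four equally spaced points of the loop. Two antipodal ones, the \emph{seam points}, are ends of two different seams. The other two, the \emph{separating points}, are the ends of one separating geodesic.

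Distinct pants meet transversally in disjoint simple geodesics, whose ends are the crossing points of their loops. Loops $u,v$ on one cusp cross in $|\det(u,v)|$ equally spaced points, where the determinant is taken in a basis of $\Lambda$. In particular, disjoint loops on one cusp satisfy $v=\pm u$. This applies to two loops of the same pants.

Suppose that the intersection geodesics of a union are disjoint and each lies in only two of its pants. Then the regular neighborhood is a plumbing of products $P\times[-1,1]$. Hence the type is determined by two things: the \emph{pattern}, which records how the geodesics and their ends are identified, and the \emph{sign} of $\operatorname{Im}(v/u)$ for the loops $u,v$ at one chosen end of each geodesic. Reorienting a pants changes all the signs on it, and reorienting $M$ changes every sign. If the pants are arranged in a tree, the signs therefore play no role.

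\subsection*{$A_n$, $B_{2n}$, $T_3$, $T_4$}

A \emph{strip} consists of pants $P_1,\dots,P_n$, each with a chosen loop $\ell_j$, its \emph{longitude}. The pants $P_j$ and $P_{j+1}$ share a seam with one end on $\ell_j$ and the other on $\ell_{j+1}$. These seams are distinct, and there are no other intersections. The strip is \emph{open} if $1\le j<n$, and \emph{closed} if $j\in\ZZ/n$ with $n\ge2$. The twice-punctured disks spanned by the components of a chain are the model.

A pants $Q$ is a \emph{belt} of $P$ at a loop $a$ if the separating geodesic of $P$ at $a$ is a seam of $Q$. A \emph{belted strip} is a strip together with one belt at each longitude, with no further intersections.

An open strip has type $A_n$, and an open belted strip has type $B_{2n}$. The type $T_3$ consists of three pants meeting only in one common seam; the symmetries of a pants show that there is just one such type. The type $T_4$ consists of a pants and three disjoint pants, each sharing one seam with it.

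\subsection*{$\Whih_n$, $\Whiph_{2n}$, $\Whi_{2n}$, $\Whip_{4n}$}

Let $\WW_n$ be the $n$-fold cyclic cover of the Whitehead link complement that is the complement of a closed $n$-chain and its axis. For $n\ge2$ it contains a closed belted strip, and only the belts meet the cusp of the axis. Regluing along one belt with a half twist gives $\WW'_n$. The closed strips in these two manifolds have types $\Whih_n$ and $\Whiph_n$, and the belted strips have types $\Whi_{2n}$ and $\Whip_{2n}$.

The type of a closed strip of $n$ pants depends only on the product of its $n$ signs. The half twist changes exactly one sign, so every closed strip, belted or not, has one of these types. For odd $n$, reorienting $M$ changes the product, so the prime is needed only for even $n$.

\subsection*{$\Bor$}

The manifold $\WW'_2$ is the complement of the Borromean rings. Draw the rings as ellipses in the three coordinate planes. Each plane, with $\infty$ added, splits into two pants, and the six pants form $\Bor$. The three bounded ones can be ordered cyclically so that each is a belt of the next.

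\subsection*{$\Mag$, $\Tet$, $\Pen$, $\Oct$, $\Teth$, $\Penh$, $\Octh$}

The manifold $\MM_n$ is the complement of the minimally twisted hyperbolic chain with $n$ components. For $n=3$ this is the $(2,2,2)$-pretzel link. Its three twice-punctured disks and its planar Seifert surface form $\Mag$. On each cusp, the loop of the Seifert surface crosses the longitude of a disk twice.

For $n=4,5,6$ we use the description in \cite{DT} and \cite[Section 2.1]{Yoshida}. Decompose $S^3$, respectively, as
\begin{itemize}
\item the join of two bigons, made of four ideal tetrahedra with angle $\pi/2$ along the bigons and $\pi/4$ along the other edges;
\item the boundary of a 4-simplex, made of five regular ideal tetrahedra;
\item the double of a regular ideal octahedron.
\end{itemize}
Remove the vertices. Every edge has cone angle $\pi$, and the double cover branched along the edges is $\MM_n$. Each triangle lifts to a pants, and these pants form $\Tet$, $\Pen$ and $\Oct$. The pants that miss one given cusp form $\Teth$, $\Penh$ and $\Octh$. They lie over a cone on a bigon, the boundary of a tetrahedron, and a cone on a square.

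\section{Proof of the classification}

We first prove the identity and two general lemmas. We then treat the unions with belts and the unions without belts.

\subsection{Intersection of two pants}

\begin{lem}\label{lem:product}
Fix a coordinate on each cusp, and let $g$ be a geodesic with both ends in cusps. There is a constant $w\ne0$, depending only on $g$, with the following property. If an oriented pants contains $g$ and has vectors $u,v$ at the ends of $g$, then $wuv=4$ when $g$ is a seam, and $wuv=16$ when $g$ is separating.
\end{lem}

\begin{proof}
Lift $g$ to the geodesic from $\infty$ to $0$. Arbitrary vectors $u,v$ at its two ends correspond to parabolic elements
\[
\begin{pmatrix}1&\alpha u\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\-\beta v&1\end{pmatrix},
\]
where $\alpha,\beta\ne0$ do not depend on $u,v$. Their product has trace $2-wuv$, where $w=\alpha\beta$. A pants group is conjugate to the level two congruence subgroup of $\mathrm{PSL}(2,\ZZ)$. There a seam lifts to $(\infty,0)$ and a separating geodesic to $(\infty,1/2)$. The positively oriented boundary elements at $\infty$, $0$ and $1/2$ are
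\[
x=\begin{pmatrix}1&2\\0&1\end{pmatrix},\quad
y=\begin{pmatrix}1&0\\-2&1\end{pmatrix},\quad
z=\begin{pmatrix}-3&2\\-8&5\end{pmatrix}.
\]
We have $\operatorname{tr}xy=-2$ and $\operatorname{tr}xz=-14$.
\end{proof}

Thus two pants that share a seam, with vectors $u,v$ and $u',v'$ at its ends, satisfy
\begin{equation}\label{eq:seam}
uv=u'v'.
\end{equation}

\begin{lem}\label{lem:cross}
\begin{itemize}
\item[(a)] Suppose that a loop of $Q$ crosses a loop $a$ of $P$ at a separating point of $a$. Then $Q$ is a belt of $P$ at $a$, and the loops of $Q$ at the ends of the common geodesic have vectors $ia/2$ and $-ia/2$. In particular, loops that are not perpendicular cross only at seam points of both.
\item[(b)] If two disjoint loops cross a third loop at antipodal points, then each of them crosses it exactly once.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $b,b'$ be the loops of $Q$ at the ends of the common geodesic. Then $b'=\pm b$, and $a/b$ is not real. If the geodesic were separating in $Q$, Lemma~\ref{lem:product} would give $a^2=b^2$. So it is a seam of $Q$, and $a^2=4bb'$. This forces $b'=-b$ and $a=\pm2ib$.

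(b) The crossings with one loop form an equally spaced subset of the four seam and separating points. If there were more than one, this subset would be invariant under the antipodal map.
\end{proof}

\subsection{Straightening and rings}

We include the proof of Adams's theorem, since $M$ may have infinite volume.

\begin{lem}[Adams~\cite{Adams}]\label{lem:straight}
Let $S\subset M$ be an embedded oriented 3-punctured sphere whose boundary curves are essential curves on cusps. Then some pants has its three loops on the same cusps and with the same vectors.
\end{lem}

\begin{proof}
The three boundary elements are parabolic and have product $1$. If they had a common fixed point, the boundary curves would be disjoint curves on one cusp. Their vectors would satisfy $\pm u\pm u\pm u=0$, which is impossible. So two of them have different fixed points. In the notation of Lemma~\ref{lem:product}, $2-wuv=\pm2$ gives $wuv=4$. Hence they generate a pants group, which preserves a plane $\Pi$.

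Extend $S$ straight into the cusps. Its lifts are disjoint, each separates $\mathbb{H}^3$, and each lies at bounded Hausdorff distance from a translate of $\Pi$. So no two translates of $\Pi$ cross, and $\Pi$ projects to an embedded surface. This surface is covered by $\Pi/\pi_1S$. The covering is trivial because $\chi(S)=-1$.
\end{proof}

A \emph{ring} is a union $Z$ of distinct pants $P_j$, where $j\in\ZZ/n$ and $n\ge2$, such that $P_j$ and $P_{j+1}$ share a seam $e_j$, the $e_j$ are distinct, and there are no other intersections. Every loop of $Z$ crosses another loop of $Z$. So each cusp meeting $Z$ is a torus, on which the loops of $Z$ form a connected set with disks as complementary regions. In particular, the pattern tells us which loops lie on the same cusp.

\begin{lem}\label{lem:ring}
Let $Z\subset M$ and $Z'\subset M'$ be rings in oriented hyperbolic 3-manifolds.
\begin{itemize}
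\item[(a)] Suppose that they have the same pattern and that, for suitable orientations and coordinates, corresponding loops have equal vectors and corresponding cusps have equal lattices. Then an isometry $M\to M'$ carries $Z$ to $Z'$.
\item[(b)] Suppose that they have the same type and that $Z'$ misses a cusp of $M'$. Then $M$ is a possibly empty Dehn filling of that cusp. The filling is empty if $Z$ misses a cusp of $M$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Y$ be the union of $Z$ and the cusps that it meets, and let $T$ be the frontier of $N(Y)$. The union of the loops consists of $3n$ circles with $2n$ crossings, so it has Euler characteristic $-2n$. Also $\chi(Z)=-2n$. Hence $\chi(Y)=0$ and $\chi(T)=0$. Each $P_j$ stays connected when cut along $e_{j-1}$ and $e_j$, and the four quadrants around $e_j$ join each side of $P_j$ to each side of $P_{j+1}$. So $T$ is connected, and it is a torus.

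A torus in a hyperbolic 3-manifold bounds a submanifold $W$ of one of three kinds: a cusp neighborhood, a solid torus, or a submanifold of a ball such that the torus compresses outside $W$. In each case $\pi_1W$ and $\pi_1T$ have the same abelian image in $\pi_1M$. So $W$ does not contain $Y$, and $M=N(Y)\cup W$. It follows that $\pi_1Y\to\pi_1M$ is onto. The same holds for $Y'\subset M'$.

(a) Take the orientation-preserving isometries $P_j\to P'_j$ that match corresponding loops. Extend them to orientation-preserving isometries of neighborhoods. Since the vectors agree, these maps are translations in the cusp coordinates. Two of them agree at a crossing point. Hence they agree along the whole seam ending there, and they extend to the same isometry of the cusp. So $Y$ and $Y'$ have isometric neighborhoods, and their holonomy groups are conjugate. These groups are $\pi_1M$ and $\pi_1M'$.

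(b) We obtain $N(Y)$ from $N(Z)$ by attaching 2-handles along curves determined by the type. So $N(Y)\cong N(Y')$. The submanifold $W'$ contains a cusp, so it is a cusp neighborhood, and $N(Y')\cong M'$. Thus $T$ is incompressible in $N(Y)$, and $W$ is a solid torus or a cusp neighborhood. It is the latter if $Z$ misses a cusp.
\end{proof}

\subsection{The unions with a belt}

Let $Q$ be a belt of $P$ at a loop $a$ on a cusp $C$, and let $s$ be the common geodesic. Let $b,b'$ be the loops of $Q$ at the ends of $s$, and let $d$ be its third loop. By Lemma~\ref{lem:cross}, we can choose the coordinate $x+iy$ on $C$ so that
\[
\Lambda=2\ZZ+i\ZZ,\qquad a=\{y=0\},\qquad b=\{x=\tfrac12\},\qquad b'=\{x=\tfrac32\}.
\]
The loops $b$ and $b'$ are oppositely oriented. The seam points of $a$ are at $x=0,1$, and those of $b$ and $b'$ are at $y=0,\frac12$.

\begin{lem}\label{lem:picture}
Every other loop on $C$ is $\{x=0\}$, $\{x=1\}$ or $\{y=\frac12\}$.
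\end{lem}

\begin{proof}
A loop through a separating point of $b$ or $b'$ would have vector $\pm\frac12\notin\Lambda$, by Lemma~\ref{lem:cross}(a). So a horizontal loop other than $a$ is $\{y=\frac12\}$. A vertical loop other than $b,b'$ passes through a seam point of $a$. An oblique loop would cross each of $a,b,b'$ at a seam point of both loops. These three points would be distinct, because $a\cap b$ and $a\cap b'$ are separating points of $a$. But a loop has only two seam points.
\end{proof}

Two pants $U,V$ form a \emph{Borromean pair} if the two seam points of a loop $u_0$ of $U$ lie on loops $v_1,v_2$ of $V$, with $u_0=2$, $v_1=i$ and $v_2=-i$ in some coordinate.

\begin{lem}\label{lem:bor}
Up to isometry, at most one manifold contains a Borromean pair.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cross}, the lattice is $2\ZZ+i\ZZ$, and the seam $e_j$ of $U$ ending at $u_0\cap v_j$ is also a seam of $V$. Let $u_j$ be the loop of $U$ at its other end. If that end were on the same cusp, then \eqref{eq:seam} would read $\pm4=\pm1$. So it lies on a second cusp, and hence on the third loop $v_0$ of $V$. Scale this cusp so that $v_0=2$. Then \eqref{eq:seam} gives $u_j=v_j$. By Lemma~\ref{lem:cross}(b), this cusp also has lattice $2\ZZ+i\ZZ$, and there are no further crossings. So $U\cup V$ is a ring with known pattern, vectors and lattices. Apply Lemma~\ref{lem:ring}(a).
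\end{proof}

\begin{prop}\label{prop:belt}
Theorem~\ref{thm:main} holds if some pants of $X$ has a belt. The type is then $B_{2n}$, $\Whi_{2n}$, $\Whip_{4n}$ or $\Bor$.
\end{prop}

\begin{proof}
Assume first that $M$ contains no Borromean pair. Steps 1--4 apply to every belt $Q$ of a pants $P$.

\emph{Step 1: the line $\{y=\frac12\}$ is not a loop.}
Otherwise $b$ and $b'$ cross it at antipodal points. These are ends of different geodesics, so they are its seam points, and we have a Borromean pair. Consequently, the only geodesics of $Q$ that can lie in another pants are $s$ and the separating geodesic at $d$. These two cross, so $P\cap Q=s$. It also follows that $a,b,b'$ are the only loops of $P$ and $Q$ on $C$.

\emph{Step 2: for each loop $p\ne a$ of $P$, some pants $Q_p\ne P$ has two loops on the cusp of $p$, with vectors $p$ and $-p$.}
The geodesic $s$ cuts off from $P$ an annulus $H$ bounded by $p$ and $s\cup\alpha$, where $\alpha$ is an arc of $a$. Let $A\subset C$ be the annulus between $b$ and $b'$ that contains $\alpha$. Since $b'=-b$, the surface $Q\cup A$ is a one-holed torus. By Step 1, it meets $H$ exactly in the non-separating curve $s\cup\alpha$. Push $A$ off the cusp, and replace a neighborhood of this curve by two parallel copies of $H$. We obtain an embedded 3-punctured sphere bounded by $d$ and two oppositely oriented copies of $p$. Lemma~\ref{lem:straight} gives $Q_p$. It has no loop on $C$, so it is not $P$.

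\emph{Step 3: $Q$ meets no other pants than $P$.}
By Lemma~\ref{lem:picture}, no third pants contains $s$. By Step 1, the only other possibility is that $Q$ has a belt at $d$. Apply Step 2 to $Q$, that belt and the loop $b$. We get a pants other than $Q$ with two oppositely oriented vertical loops on $C$. These must be $\{x=0\}$ and $\{x=1\}$. So this pants forms a Borromean pair with $P$, a contradiction.

\emph{Step 4: belts propagate.}
By Step 3, a pants $P'\ne P,Q$ misses $s$. So it can meet $P$ only in the two seams at $a$. By Lemmas~\ref{lem:picture} and \ref{lem:cross}(a), such a seam $e$ lies in at most one $P'$, and it is a seam of $P'$. Let $p$ and $a'$ be the loops of $P$ and $P'$ at the end of $e$ away from $a$. The two loops of $Q_p$ given by Step 2 are disjoint from $p$ and from each other. So they cross $a'$ at two points, neither of which is the end of $e$. One of these points is a separating point of $a'$. Hence $P'$ has a belt at $a'$.

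Since $X$ is connected and finite, it follows that $X$ is a belted strip. If the strip is open, the type is $B_{2n}$. If it is closed, the type is $\Whi_{2n}$ or $\Whip_{2n}$. In the closed case, $d$ crosses no loop, so it lies on a cusp missed by the strip. Then $M$ is $\WW_n$ or $\WW'_n$ by Lemma~\ref{lem:ring}(b).

In $\WW'_2$ there is a belt that meets two pants. By Step 3, $\WW'_2$ must therefore contain a Borromean pair. So $\Whip_4$ does not occur above. Finally, suppose that $M$ contains a Borromean pair. Then $M=\WW'_2$ by Lemma~\ref{lem:bor}. Lemma~\ref{lem:picture} applies to all three cusps, so there are at most $18$ loops and at most six pants. Hence $X$ is $\Bor$.
\end{proof}

\subsection{The unions without belts}

From now on, no pants of $X$ has a belt. By Lemma~\ref{lem:cross}(a), the pants of $X$ meet only in common seams.

Call a cusp \emph{crossed} if two loops of $X$ cross on it. All loops on such a cusp form a connected set, so they belong to $X$. The two seam points of a loop differ by half its vector. Hence all seam points on the cusp lie in one coset of the four-element group $\frac12\Lambda/\Lambda$. We obtain a connected \emph{graph} with at most four vertices, whose vertices are the seam points and whose edges are the loops. Two edges $u,v$ have $|\det(u,v)|$ common vertices, so disjoint edges are parallel. The degree of a vertex is the number of pants containing its seam.

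Let $k\in\{2,3,4,\infty\}$ be the length of a shortest cycle in these graphs.

\begin{prop}\label{prop:tree}
If $k=\infty$, then $X$ is $A_n$, $T_3$, $T_4$, $\Whih_n$ or $\Whiph_{2n}$, and Theorem~\ref{thm:main} holds.
\end{prop}

\begin{proof}
Suppose that a seam lies in three pants. Then the graphs at both of its ends are stars with three edges. Every other seam of these pants ends at a leaf, so it lies in no second pants. Hence $X$ is $T_3$.

Otherwise every graph is a path with at most three edges. Suppose that a pants shares all three of its seams. Then each of its loops is the middle edge of such a path. The other seams of its neighbors end at endpoints of these paths, so $X$ is $T_4$.

In the remaining case each pants shares at most two seams, so the pants are arranged in a row or in a cycle. If a pants shares two seams, take the loop meeting both as its longitude. Two such longitudes cannot meet, since a path would then have four edges. Choosing the longitudes of the end pants accordingly, we see that $X$ is a strip. If it is closed, Lemma~\ref{lem:ring}(b) identifies $M$.
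\end{proof}

\begin{lem}\label{lem:simple}
If $k=3$ or $4$, then two pants of $X$ share at most one seam, and no pants has two loops on a crossed cusp.
\end{lem}

\begin{proof}
The loops of two pants never form a 4-cycle. If they did, the two pants would share all three seams, and their third loops would form a 2-cycle.

Suppose that $P$ and $Q$ share seams $e_1,e_2$. Let $p_0$ be the loop of $P$ meeting both, on a cusp $C$. Since $k\ne2$, the graph of $C$ contains a path $q_1,p_0,q_2$, where $q_1,q_2$ are loops of $Q$. Another loop of $P$ on $C$ would complete a 4-cycle. So the other ends of $e_1,e_2$ lie on a second cusp, and hence on the third loop $q_0$ of $Q$. There we have a path $p_1,q_0,p_2$. The two endpoints of the first path are the ends of the third seam of $Q$. Likewise, those of the second path are the ends of the third seam of $P$.

A third pants $R$ meeting $P\cup Q$ has a loop on one of these two cusps, say $C$. This loop is not a double of an edge of the path. Nor does it join the two endpoints, because they belong to the same seam. So it joins an endpoint to the non-adjacent inner vertex. Then $R$ contains the third seam of $Q$, and so it has a similar loop at the other endpoint. These two loops form a 4-cycle with $q_1,q_2$, which we have excluded. Hence $X=P\cup Q$ and $k=\infty$, a contradiction.

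For the second assertion, two parallel loops on a crossed cusp are both crossed by some loop. Its pants would share two seams with theirs.
\end{proof}

Now let $k$ be finite. Let $n_1,\dots,n_k$ be the consecutive edges of a $k$-cycle on a cusp $C$. Let $P_j$ be the pants of $n_j$, with $j\in\ZZ/k$. The vertices of the cycle give seams $e_j\subset P_j\cap P_{j+1}$, which we call \emph{spokes}. The third seam of $P_j$ is its \emph{rim}. Let $C_j$ be the cusp at the other end of $e_j$. Orient the pants so that $n_1+n_2+n_3=0$ if $k=3$, and so that $n_3=n_1$ and $n_4=n_2$ if $k=4$. Scale $C$ so that
\[
n_1=1,\qquad n_2=t\notin\mathbb{R}.
\]

\begin{lem}\label{lem:cone}
The pants $P_1,\dots,P_k$ form a ring.
\end{lem}

\begin{proof}
Let $x_j$ and $y_{j+1}$ be the loops of $P_j$ and $P_{j+1}$ at the end of $e_j$ on $C_j$. By \eqref{eq:seam}, $n_jx_j=n_{j+1}y_{j+1}$.

For $k=2$, this gives $x_1y_1=t^2x_2y_2$. As $t^2\ne1$, the two rims are different by \eqref{eq:seam}. For $k=3$, the assertion follows from Lemma~\ref{lem:simple}.

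Let $k=4$. By Lemma~\ref{lem:simple}, the four pants are distinct, consecutive ones share only a spoke, and $C_1\ne C_2$. The graph of $C$ is exactly the 4-cycle, so each spoke lies in only two pants. It remains to exclude that opposite pants, say $P_1$ and $P_3$, have the same rim. In that case $x_1$ meets $x_3$, because $C_1\ne C_2$. So $y_2,x_1,x_3,y_4$ are consecutive edges of a graph, and they must form a 4-cycle. Thus $y_2$ crosses $y_4$, and $P_2$ and $P_4$ also have the same rim. By \eqref{eq:seam},
\begin{gather*}
x_1=ty_2,\quad y_3=tx_2,\quad x_3=ty_4,\quad y_1=tx_4,\\
x_1y_1=x_3y_3,\qquad x_2y_2=x_4y_4.
\end{gather*}
The first five equations give $y_2x_4=y_4x_2$. Multiplying by the last gives $y_2^2=y_4^2$. This is impossible, since $y_2$ crosses $y_4$.
\end{proof}

We call this ring a \emph{cone}. Since it is a ring, the cusps $C,C_1,\dots,C_k$ are distinct. By \eqref{eq:seam}, we can scale them so that
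\begin{equation}\label{eq:cone}
\text{on $C_j$, the loop of $P_j$ has vector $n_{j+1}$, and that of $P_{j+1}$ has vector $n_j$.}
\end{equation}
These two loops cross once, so their vectors span the lattice of $C_j$. The lattice of $C$ is spanned by $1$ and $t$ if $k\ge3$, and by $1$ and $(1+t)/2$ if $k=2$. Hence, by Lemma~\ref{lem:ring}(a), \emph{the numbers $k$ and $t$ determine $M$}.

Reorienting $M$ replaces $t$ by $\bar t$. So we may take $\operatorname{Im}t>0$, which fixes all the signs. The type of the cone therefore depends only on $k$. The manifold $\MM_{k+2}$ contains a cone with $k$ pants that misses one cusp. Its polyhedra show that $t=\pm i$ for $k=2,4$, and $t=e^{\pm2\pi i/3}$ for $k=3$. By Lemma~\ref{lem:ring}(b), \emph{$M$ is a possibly empty Dehn filling of $\MM_{k+2}$}. It remains to find the other pants of $X$.

\begin{prop}\label{prop:two}
If $k=2$, then $X$ is $\Teth$, or $X$ is $\Mag$ and $M=\MM_3$, or $X$ is $\Tet$ and $M=\MM_4$.
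\end{prop}

\begin{proof}
The cone is $\Teth$. Suppose that a third pants $R$ meets it.

First suppose that $R$ contains a spoke $e_j$. Its loops at the ends of $e_j$ cross each loop of the cone there once or twice. Since their vectors are primitive, they are $(\pm1\pm t)/2$ on $C$, and $\alpha+\beta t$ on $C_j$ with coprime $|\alpha|,|\beta|\in\{1,2\}$. Reorient $R$, and replace $t$ by $-t$ if necessary by reorienting $P_2$, so that the first vector is $(1+t)/2$. Then \eqref{eq:seam} gives $(1+t)(\alpha+\beta t)=2t$, that is,
\[
\beta t^2+(\alpha+\beta-2)t+\alpha=0.
\]
A non-real root requires $\alpha,\beta>0$. Hence
\begin{equation}\label{eq:roots}
t^2+1=0,\qquad t^2+t+2=0,\qquad\text{or}\qquad 2t^2+t+1=0.
\end{equation}
The loop of $R$ on $C$ determines $R$. So each spoke lies in at most two further pants. Unless $t=\pm i$, it lies in at most one, because $t$ and $-t$ cannot both satisfy \eqref{eq:roots}.

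Next suppose that $R$ contains no spoke. If it contained both rims, it would have two loops on one of $C_1,C_2$. These would cover all four vertices, including the end of a spoke. So $R$ contains just one rim, say that of $P_1$. Its loops at the ends of this rim miss those of $P_2$, so they have vectors $\pm1$ by \eqref{eq:cone}. Thus \eqref{eq:seam} gives $t^2=\pm1$, and $t=\pm i$. There is at most one such $R$ for each rim.

Exchanging $P_1$ and $P_2$ replaces $t$ by $1/t$. So we may assume that $t=i$ or $t=(-1+\sqrt{-7})/2$, and there are at most two possibilities for $M$. The first is $\MM_4$. The manifold $\MM_3$ has no belts by Lemma~\ref{lem:picture}, because two loops cross twice on each of its cusps. Hence the present argument applies to it, and it is the second.

Counting $P_1$ and $P_2$, we have found at most eight pants meeting the cone in $\MM_4$, and at most four in $\MM_3$. A pants missing the cone has no loop on $C,C_1,C_2$. It would need three disjoint edges in the graph of the fourth cusp of $\MM_4$, which is impossible. So $X$ is $\Tet$ or $\Mag$.
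\end{proof}

\begin{prop}\label{prop:three}
If $k=3$, then $X$ is $\Penh$, or $X$ is $\Pen$ and $M=\MM_5$.
\end{prop}

\begin{proof}
The loops $n_1,n_2,n_3$ cut $C$ into a hexagon and two triangles, and they orient the boundary of each triangle coherently. Form the oriented cut-and-paste sum of $P_1,P_2,P_3$ along the spokes. This is a connected surface with $\chi=-3$. Its boundary consists of two circles bounding disjoint disks on $C$, and one curve with vector $n_j+n_{j+1}$ on each $C_j$. Cap off the two circles and apply Lemma~\ref{lem:straight}. We obtain a pants $P_0$.

The loop of $P_0$ on $C_j$ crosses both loops of the cone. It avoids the spoke, because $P_0$ has no loop on $C$. So $P_0$ contains the three rims, and the four pants have the pattern of the faces of a tetrahedron. For any pants containing the three rims, \eqref{eq:seam} determines its three vectors up to a common sign. So, once $\operatorname{Im}t>0$, the signs agree with those in $\MM_5$, and the four pants form $\Penh$.

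Suppose that a fifth pants $R$ meets them. It contains one of the six edges of the tetrahedron. By choosing the cone at a suitable vertex, we may assume that this edge is $e_1$. Since $k\ne2$, the loop of $R$ at $e_1$ on $C$ misses $n_3$, so it has vector $\pm(1+t)$. At the other end of $e_1$, its loop crosses each loop of the cone once, so it has vector $\pm1\pm t$. By \eqref{eq:seam},
\[
(1+t)^2=\pm t\qquad\text{or}\qquad 1-t^2=\pm t.
\]
The only non-real solutions are $t=e^{\pm2\pi i/3}$, so $M=\MM_5$. Each of its five graphs has at most six edges, because $k\ne2$. Hence there are at most ten pants, and $X$ is $\Pen$.
\end{proof}

\begin{prop}\label{prop:four}
If $k=4$, then $X$ is $\Octh$, or $X$ is $\Oct$ and $M=\MM_6$.
\end{prop}

\begin{proof}
The cone is $\Octh$. A fifth pants meeting it contains no spoke, so it contains a rim, say that of $P_1$. Since there are no cycles of length two or three, its loops at the ends of this rim miss the loops of $P_2$ and $P_4$ on those cusps. By \eqref{eq:cone}, they have vectors $\pm1$, while the loops of $P_1$ have vector $t$. So \eqref{eq:seam} gives $t=\pm i$, and $M=\MM_6$. The loops of $\Oct$ already form a 4-cycle on every cusp, and any further edge would create a shorter cycle. Hence $X$ is $\Oct$.
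\end{proof}

Proposition~\ref{prop:belt} covers the unions with a belt, and Propositions~\ref{prop:tree}, \ref{prop:two}, \ref{prop:three} and \ref{prop:four} cover the four values of $k$. This proves Theorem~\ref{thm:main}.

\begin{thebibliography}{9}

\bibitem{Adams}
C.~C. Adams, \emph{Thrice-punctured spheres in hyperbolic 3-manifolds}, Trans. Amer. Math. Soc. \textbf{287} (1985), 645--656.

\bibitem{Agol}
I.~Agol, \emph{Pants immersed in hyperbolic 3-manifolds}, Pacific J. Math. \textbf{241} (2009), 201--214; arXiv:0802.2575.

\bibitem{DT}
N.~M. Dunfield and W.~P. Thurston, \emph{The virtual Haken conjecture: experiments and examples}, Geom. Topol. \textbf{7} (2003), 399--441.

\bibitem{NT}
W.~D. Neumann and A.~Tsvietkova, \emph{Intercusp geodesics and the invariant trace field of hyperbolic 3-manifolds}, Proc. Amer. Math. Soc. \textbf{144} (2016); arXiv:1402.5582.

\bibitem{TT}
M.~Thistlethwaite and A.~Tsvietkova, \emph{An alternative approach to hyperbolic structures on link complements}, Algebr. Geom. Topol. \textbf{14} (2014); arXiv:1108.0510.

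\bibitem{Yoshida}
K.~Yoshida, \emph{Unions of 3-punctured spheres in hyperbolic 3-manifolds}, Comm. Anal. Geom. \textbf{29} (2021); arXiv:1708.03452.

\end{thebibliography}

\end{document}
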